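\documentclass[authoryear,nopreprintline]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
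\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dfc}{\operatorname{def}}

\begin{document}

\begin{frontmatter}
\title{Phylodynamic inference from sequences for mean-field interacting multi-type birth-death processes: exact information and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phylogenetic birth-death models assign likelihoods to dated genealogies, but the data from which their rates are inferred are sequences.
We determine exactly how much information is lost in passing from the one to the other, for a multi-type birth-death population with $N$ founders and mean-field interaction.
The data are the sequences, of length $L\sim c\log N$, of the cells sampled at a fixed time. Neither the trees nor the assignment of cells to founders is observed.
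For every $c\in[0,\infty]$ and every irreducible substitution model, we prove that this experiment is locally asymptotically normal, and we identify its Fisher information as a projection onto statistics of those subtrees whose multivariate mutual information exceeds $1/c$.
Two sharp thresholds follow.
If $c$ is at most the reciprocal of the entropy of one site, the sequences add nothing, to first order, to the numbers of sampled cells.
Just above this value, for analytic rates, every parameter that can be estimated at rate $\sqrt N$ from the true genealogy can be estimated at that rate from the sequences, however fast the sites mutate.
From a second explicit value of $c$ on, the sequences are asymptotically as informative as the true dated genealogy.
We construct efficient estimators and apply the results to carrying capacity and frequency-dependent selection.
\end{abstract}
\end{frontmatter}

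\section{Introduction}

\subsection{Birth-death models with interactions}

In a \emph{multi-type birth-death process} (MTBDP), cells divide, die and change type at specified rates.
Together with a sampling scheme, such a process generates a dated tree.
If cells do not interact, the likelihood of the tree can be computed by passing messages from the tips to the root \citep{Maddison2007,Kuhnert2016}.

Competition between cells destroys this structure.
\citet{DeWitt2024} showed that it returns in a mean-field limit.
They let the lineages of $N$ founders interact through their empirical distribution, and proved that as $N\to\infty$ the lineages become independent and evolve in a deterministic, self-consistent field.
Their motivation was the germinal center, in which B-cell lineages compete for survival signals.
Their aim was to make carrying capacity and frequency-dependent selection accessible to inference, and they left the inference itself to later work.

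\subsection{Genealogies are not observed}

An experiment does not deliver dated trees. It delivers a pool of sequences.
From this pool one has to decide which cells descend from the same founder, how they are related, and when their ancestors divided.
With $L$ sites, a typical node time can be estimated only to within order $L^{-1/2}$.
In a large population a cell may also resemble some unrelated cell more than it resembles its own relatives.

Practitioners respond by averaging over trees \citep{Kuhnert2016} or by simulation-based inference \citep{Ralph2025}.
Much of the theory of what birth-death models can reveal takes the true tree as given \citep{Louca2020,Legried2022,Dieselhorst2026}.
The theory of sequence-length requirements, for its part, asks for the tree and not for the process that produced it \citep{Erdos1999,Mossel2004,Daskalakis2011}.
A basic question lies between the two.
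\emph{How accurately can the rates be estimated from the sequences, and how many sites are needed to do as well as with the true genealogy?}

\subsection{The information in an alignment}

We answer this question for the MTBDP with moment-mediated mean-field interaction, sampled at one time.
The critical scale is $L\sim c\log N$.
Call a group of relatives \emph{cohesive} if, for every way of splitting it into $m\ge2$ parts, the parts share more than $(m-1)/c$ nats of information per site.
Over $L$ sites this pays for the cost $(m-1)\log N$ of finding the parts in the pool.
The maximal cohesive groups partition each lineage into \emph{clusters}.

Our main theorem says that, for estimating the rates, the alignment is worth exactly as much as the dated subtrees of the clusters with all links between clusters erased.
The errors in the node times within a cluster cost nothing, although they are much larger than $N^{-1/2}$.
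The links between clusters contribute nothing, although there may be of order $N$ of them and each leaves a trace in the sequences.

Two thresholds result.
Let $H_T$ be the entropy of one site of a sampled cell, and let $\iota_*$ be the least mutual information per site between two cells of one lineage.
Estimation at rate $\sqrt N$, beyond what cell counts allow, becomes possible at $L\sim\log N/H_T$.
For the stationary Jukes--Cantor model this is $\log_4N$ sites, whatever the substitution rate.
At $L\sim\log N/\iota_*$ the loss relative to the true genealogy disappears.

The main step is an upper bound on the information that covers all statistics, including the exact likelihood, which is a sum over all forests.
We show that the first-order influence of one lineage on \emph{any} bounded statistic of the pool is asymptotically a sum over its clusters.

\subsection{Structure of the paper}

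Section~\ref{sec:theory} defines the model and states the results, which are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:examples} applies them to the linear interaction model of \citet{DeWitt2024} and shows that the second threshold cannot be lowered.
Section~\ref{sec:discussion} compares them with earlier work and describes their limits.

\section{Theoretical results: the Fisher information of an alignment}
\label{sec:theory}

Fix a horizon $T>0$, a set of types $[D]=\{1,\dots,D\}$ and an open parameter set $\Theta\subset\R^d$.
The possible \emph{events} are a birth and a death for each type, and any chosen collection of type changes $i\to k$.
Write $i(e)$ for the type on which the event $e$ acts.
At a birth, a cell is replaced by a left and a right daughter of its own type.

There are $N$ founders, whose types are independent with a known law $\br_0$ having positive entries.
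The progeny of a founder is a \emph{lineage}, and $\bZ_j(t)\in\N_0^D$ counts the cells of each type in the $j$th lineage.
Each cell of type $i(e)$ undergoes $e$ at rate $a_e(\theta,\br^N(t-))$, where
\[
\br^N(t)\coloneqq\frac1N\sum_{j=1}^N\bZ_j(t).
\]
We also write these rates as $\lambda_i$ (birth), $\mu_i$ (death) and $\Gamma_{ik}$ (type change).
Put $\Gamma_{ii}\coloneqq-\sum_{k\ne i}\Gamma_{ik}$ and $A\coloneqq\diag(\lambda-\mu)+\Gamma$.
The self-consistent field is the row vector that solves
\[
\br_\theta'(t)=\br_\theta(t)A(\theta,\br_\theta(t)),\qquad\br_\theta(0)=\br_0 .
\]

\begin{assumption}
\leavevmode
\begin{enumerate}[label=(\textbf{A.\arabic*})]
\item\label{ass:smooth} On $\Theta\times\R_+^D$, each $a_e$ is bounded above by a constant $\bar a$, is bounded away from zero, and has bounded continuous derivatives of orders one and two.
\item\label{ass:analytic} Each $a_e$ is real analytic on an open set containing $\{(\theta,\br_\theta(t)):\theta\in\Theta,\ 0\le t\le T\}$.
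\end{enumerate}
\end{assumption}

We assume \ref{ass:smooth} throughout, and \ref{ass:analytic} only where stated.

Every cell carries $L=L_N\ge0$ neutral sites with letters in a finite alphabet $\cA$, where $|\cA|\ge2$.
The letters of the founders are independent with law $\pi_0$.
Given the history of the population, sites evolve independently along the genealogy with an irreducible rate matrix $Q$.
Both $\pi_0$ and $Q$ are known and otherwise arbitrary. In particular, $\pi_0$ may be a point mass, so that all founders have the same sequence.
Put $\pi_t\coloneqq\pi_0e^{tQ}$.

Each cell alive at time $T$ is sampled independently with a known probability $\rho\in(0,1]$.
For a sampled cell of type $i$ we record its sequence and a \emph{label} $o(i)$, where $o$ is a known map from $[D]$ onto a set $\cO$.
Thus types may be observed, partly observed or hidden.
The data are the \emph{alignment}
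\[
Y^N\coloneqq\text{the multiset of (label, sequence) pairs of all sampled cells.}
\]
We write $\P^N_\theta$ for the law of the whole construction, and we suppose that
\[
L_N/\log N\longrightarrow c\in[0,\infty].
\]
Logarithms are natural, $1/0=\infty$ and $1/\infty=0$.

The answer is expressed through a single mean-field lineage.
Let $P_\theta$ be the law of the history $\xi$, including the sampling, of one lineage with the deterministic rates $a_e(\theta,\br_\theta(t))$.
This is a branching process, and its type counts satisfy $E_\theta\bZ(t)=\br_\theta(t)$.
Let $S$ be its set of sampled cells and put $n\coloneqq|S|$.

A \emph{$k$-tree} records the labels of $k$ numbered cells of one lineage and the times $s_{ij}$ at which their ancestral lines separate.
We consider binary trees with distinct node times.
Fixing the labels and the ranked topology leaves an open simplex $\{0<s_1<\dots<s_{k-1}<T\}$ of node times, which we call a \emph{chamber}.
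The space $\T_k$ of $k$-trees is a finite union of chambers and carries Lebesgue measure. Here $\T_1=\cO$ and $\T_0=\{\emptyset\}$.
For $B\subset S$, let $\tau_B$ be the tree of the cells in $B$, numbered from left to right.
The \emph{sampled tree} is $\tau\coloneqq\tau_S$.
A function of trees is \emph{symmetric} if it does not depend on the numbering.
The \emph{true forest} of the $N$-system is the multiset of its $N$ sampled trees, with the numbering forgotten.

For $\tau\in\T_k$, let $p_\tau$ be the joint law on $\cA^k$ of the leaf letters at one site.
Let $p$ be any law on $\cA^k$, with marginals $p_B$, and write $H$ for Shannon entropy.
The \emph{total correlation} of disjoint sets $B_1,\dots,B_m\subset[k]$ is
\[
\TC(B_1,\dots,B_m)\coloneqq\sum_{i=1}^mH(p_{B_i})-H(p_{B_1\cup\dots\cup B_m}).
\]
For $k\ge2$, the \emph{multivariate mutual information} \citep{Csiszar2004,Chan2016} is
\[
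\iota(p)\coloneqq\min\Big\{\frac{\TC(B_1,\dots,B_m)}{m-1}:\ B_1,\dots,B_m\text{ partition }[k],\ m\ge2\Big\}.
\]
We write $\iota(\tau)\coloneqq\iota(p_\tau)$.
A tree $\tau\in\T_k$ is \emph{cohesive} if $k=1$, or if $k\ge2$ and $\iota(\tau)>1/c$.
A nonempty set $B\subset S$ is cohesive if $\tau_B$ is.

Fix $\theta$, and let $L^2_0$ be the space of centered functions in $L^2(P_\theta)$, with inner product $\langle\cdot,\cdot\rangle$.
For a bounded symmetric measurable function $F$ on $\T_k$, put
\[
\Sigma_F\coloneqq\sum_{B\subset S,\ |B|=k}F(\tau_B).
\]
Define $V_c\subset L^2_0$ by
\begin{equation}\label{eq:V}
V_c\coloneqq\overline{\operatorname{span}}\,\{\Sigma_F-E_\theta\Sigma_F:\ k\ge1,\ F\text{ vanishes off the cohesive trees}\}.
\end{equation}
These spaces increase with $c$.

It remains to account for the interaction.
Let $N_e(t)$ count the events $e$ in the lineage, and define an $\R^{d+D}$-valued martingale $\bM=(\bM^\theta,\bM^{\br})$ by
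\[
\bM(t)\coloneqq\sum_e\int_0^t\nabla_{(\theta,\br)}\log a_e\,\big(\dd N_e(s)-a_eZ_{i(e)}(s)\,\dd s\big),
\]
where $a_e$ and its gradient are evaluated at $(\theta,\br_\theta(s))$.
Put $\bar\bZ(t)\coloneqq\bZ(t)-\br_\theta(t)$. For $h\in\R^d$ and $g\in L^2_0$, set
\[
\dot\ell_h\coloneqq\int_0^T\big(h,\partial_h\br_\theta(t)\big)\cdot\dd\bM(t),
\qquad
\cK g\coloneqq\int_0^T\langle g,\bar\bZ(t)\rangle\cdot\dd\bM^{\br}(t).
\]
Here $\partial_h$ is the derivative with respect to $\theta$ in the direction $h$, and $\dot\ell_h$ is the score of $P_\theta$.
By Lemma~\ref{lem:score} below, $R\coloneqq(I-\cK^*)^{-1}$ is a bounded operator on $L^2_0$.
We will see that $\|Rg\|^2$ is the asymptotic variance of $N^{-1/2}\sum_jg(\xi_j)$ in the interacting system. Without interaction, $R=I$.

Define the matrix $\cI_c=\cI_c(\theta)$ by
\begin{equation}\label{eq:info}
h\cdot\cI_ch\coloneqq\sup_{g\in V_c\setminus\{0\}}\frac{\langle\dot\ell_h,g\rangle^2}{\|Rg\|^2}
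=\big\|\Pi_{RV_c}\big(h\cdot\bM^\theta(T)\big)\big\|^2 ,
\end{equation}
where $\Pi$ denotes orthogonal projection. The second equality also follows from Lemma~\ref{lem:score}.
The substitution model enters \eqref{eq:info} only by deciding which trees are cohesive.

\begin{theorem}[The information in an alignment]\label{thm:lan}
Let $c\in[0,\infty]$ and $\theta\in\Theta$, and let $\mathcal L_N$ be the exact likelihood function of $Y^N$ in the interacting system.
There are functions $\Delta_N$ of $Y^N$ such that, under $\P^N_\theta$ and for every sequence $h_N\to h$ in $\R^d$,
\[
\log\frac{\mathcal L_N(\theta+h_N/\sqrt N)}{\mathcal L_N(\theta)}=h\cdot\Delta_N-\tfrac12h\cdot\cI_ch+o_\P(1),
\qquad\Delta_N\Rightarrow\mathcal N(0,\cI_c).
\]
If the true forest is observed instead of $Y^N$, the same holds with $\cI_\infty$ in place of $\cI_c$.
\end{theorem}

\begin{remark}\label{rem:lower}
If $\cI_c$ is invertible, the H\'ajek--Le Cam convolution and minimax theorems \citep{LeCam2000} make $\cI_c^{-1}$ the least asymptotic covariance of a regular estimator based on the alignment.
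If $\cI_ch=0$, the laws of $Y^N$ at $\theta$ and at $\theta+uh/\sqrt N$ merge in total variation for every $u\in\R$.
So if $\cI_c$ is singular, no estimator of $\theta$ attains the rate $\sqrt N$ locally uniformly.
\end{remark}

Put $H_T\coloneqq H(\pi_T)$.
Let $\iota_*$ be the minimum, over $s\in[0,T]$, of the mutual information between the letters of two leaves whose lines separate at time $s$.
For a stationary reversible substitution chain, $\iota_*$ is the mutual information between its states at times $0$ and $2T$.
Set
\[
c_1\coloneqq1/H_T,\qquad c_2\coloneqq1/\iota_*\in(c_1,\infty].
\]

\begin{theorem}[Two thresholds]\label{thm:thresholds}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item If $c\le c_1$, then $\cI_c=\cI_0$. This is the information in the numbers of sampled cells with each label, and its rank is at most $|\cO|$.
\item If $c>c_1$ and \ref{ass:analytic} holds, then $\cI_c$ and $\cI_\infty$ have the same kernel.
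\item If $c\ge c_2$, then $\cI_c=\cI_\infty$.
\end{enumerate}
\end{theorem}

Neither threshold depends on the birth, death or interaction rates.
Section~\ref{sec:examples} shows that both are sharp, for every substitution model.
Our last main result says that the bound in Remark~\ref{rem:lower} is attained whenever the problem is well posed for true trees.

\begin{theorem}[Efficient estimation from sequences]\label{thm:estimator}
Assume \ref{ass:analytic} and $c>c_1$.
Let $\Theta_0\subset\Theta$ be a compact set on which $\cI_\infty$ is invertible and the $P_\theta$-law of the unnumbered sampled tree determines $\theta$.
Then there are estimators $\hat\theta_N(Y^N)$ such that, for every interior point $\theta$ of $\Theta_0$ and every $h\in\R^d$, with $\theta_N=\theta+h/\sqrt N$,
\[
\sqrt N(\hat\theta_N-\theta_N)\Rightarrow\mathcal N\big(0,\cI_c(\theta)^{-1}\big)\qquad\text{under }\P^N_{\theta_N}.
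\]
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

We first study one mean-field lineage and identify $V_c$ with the functions that are additive over clusters.
We then derive Theorem~\ref{thm:lan} from three propositions, prove those propositions, and finish with Theorems~\ref{thm:thresholds} and~\ref{thm:estimator}.
When $\theta$ is fixed we drop it from the notation. The letter $C$ denotes constants that do not depend on $N$.

\subsection{Properties of a mean-field lineage}

\begin{lemma}[Score and response]\label{lem:score}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item The number of events in a lineage has a finite exponential moment, uniformly in $\theta$.
If $g$ is bounded by a polynomial in this number, then $\theta\mapsto E_\theta g$ is $C^1$ and $\partial_hE_\theta g=E_\theta[\dot\ell_hg]$.
Moreover, $\|\dot\ell_h\|\le C|h|$.
\item The operator $I-\cK$ is invertible, and $\langle\dot\ell_h,g\rangle=\langle h\cdot\bM^\theta(T),Rg\rangle$ for all $g\in L^2_0$.
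\end{enumerate}
\end{lemma}

\begin{proof}
i) The lineage can be embedded in a Yule tree of rate $\bar a$, whose size at time $T$ is geometric.
Deaths and type changes are obtained by thinning a Poisson process of bounded rate on that tree.
This gives the exponential moment.
With $a_e'\coloneqq a_e(\theta',\br_{\theta'}(t))$,
\[
\log\frac{\dd P_{\theta'}}{\dd P_\theta}=\sum_e\int_0^T\Big(\log\frac{a_e'}{a_e}\,\dd N_e-(a_e'-a_e)Z_{i(e)}\,\dd t\Big).
\]
The gradient in $\theta'$ is continuous and is bounded by $C$ times one plus the number of events. The derivative at $\theta$ in the direction $h$ is $\dot\ell_h$.
The claims follow by dominated convergence.

ii) Put $v_m(t)\coloneqq\langle\cK^mg,\bar\bZ(t)\rangle$, so that $|v_0|\le C\|g\|$.
Increments of $\bM$ after time $t$ are orthogonal to $\bar\bZ(t)$. Hence
\[
|v_{m+1}(t)|^2\le C\int_0^t|v_m(s)|^2\,\dd s,\qquad\|\cK^{m+1}g\|^2\le C\int_0^T|v_m(s)|^2\,\dd s.
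\]
It follows that $\|\cK^m\|^2\le C^m/m!$, so $I-\cK$ is invertible.
By i), $\langle\dot\ell_h,\bar\bZ(t)\rangle=\partial_h\br_\theta(t)$.
Therefore $(I-\cK)\dot\ell_h=h\cdot\bM^\theta(T)$, which is the stated identity.
\end{proof}

Let $S_k$ consist of the $k$ leftmost sampled cells.
For $k\ge1$, define three measures on $\T_k$:
\begin{gather*}
P_k(\cdot)\coloneqq P(n=k,\ \tau\in\cdot),\qquad
P_k^{\leftarrow}(\cdot)\coloneqq P(n\ge k,\ \tau_{S_k}\in\cdot),\\
m_k(\cdot)\coloneqq E\sum_{B\subset S,\ |B|=k}\ind\{\tau_B\in\cdot\}.
\end{gather*}

\begin{lemma}[Subtrees are dominated by whole trees]\label{lem:density}
These measures have Lebesgue densities, and
\[
P_k^{\leftarrow}\le e^{\bar aT}P_k,\qquad m_k\le e^{2k\bar aT}P_k .
\]
Under \ref{ass:analytic}, the density of $m_k$ is jointly analytic in $\theta$ and the node times on each chamber.
\end{lemma}

\begin{proof}
On chambers incompatible with the left-to-right numbering, all three measures vanish.
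On the other chambers, the branching property gives each density by the usual message-passing formula.
One sums, over the types at the root, the nodes and the leaves, a product with the following factors.
The root contributes $r_{0,i}$, a node at time $s$ contributes $\lambda_i(s)$, and a leaf contributes $\rho$ times the indicator that $o(i)$ is its label.
An edge contributes an entry of the propagator, over the time span of the edge, of the matrix
\begin{equation}\label{eq:edge}
\Gamma(t)+\diag\big(\lambda_i(t)(x_i^-(t)+x_i^+(t))-\lambda_i(t)-\mu_i(t)\big).
\end{equation}
Here $x_i^-(t)$ and $x_i^+(t)$ are the probabilities that a side branch of type $i$, leaving the edge at time $t$ to the left or to the right, does what the event in question requires.

For $P_k$, both equal the probability of leaving no sampled descendant.
For $m_k$, both equal $1$.
For $P_k^\leftarrow$ they are as for $P_k$, except that $x^+=1$ on the ancestral line of the $k$th leaf.
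The matrices \eqref{eq:edge} have nonnegative off-diagonal entries.
So raising their diagonal entries by at most $b$, during a time $u$, multiplies each entry of the propagator by at most $e^{bu}$.
An ancestral line has length $T$ and the whole tree has length at most $kT$. This gives both inequalities.

For $m_k$, the matrix \eqref{eq:edge} is $A(\theta,\br_\theta(t))$.
Under \ref{ass:analytic}, $\br_\theta$ and the propagators solve analytic differential equations, so they are analytic in the parameter and the times.
\end{proof}

We will use the following consequence repeatedly.
If a property holds almost surely for $\tau$, then almost surely it holds for every $\tau_B$ with $B\subset S$.
This includes $B=\emptyset$, since positive death rates give $P(n=0)>0$.

\begin{lemma}[Information on a tree]\label{lem:iota}
Let $k\ge2$.
\begin{enumerate}[label=\roman*)]
\item On each chamber of $\T_k$, the function $\iota$ is continuous, satisfies $\iota_*\le\iota<H_T$, and tends to $H_T$ as all node times tend to $T$. Its level sets are Lebesgue null.
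\item The law $p_\tau$ determines the separation times $s_{ij}$. This remains true if the times are allowed to coincide or to equal $0$ or $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) On a chamber, the entries of $p_\tau$ are analytic in the node times.
They are positive, because $Q$ is irreducible and the pendant edges have positive length.
So every total correlation is analytic.
By the chain rule, $\TC(B_1,\dots,B_m)$ is the sum over $i\ge2$ of the mutual informations between $B_i$ and $B_1\cup\dots\cup B_{i-1}$, and each of these is at least $\iota_*$.
Positivity of $p_\tau$ implies that the mutual information between one leaf and the others is less than $H_T$.
As the node times tend to $T$, all leaves come to carry the same letter, so $\TC(B_1,\dots,B_m)/(m-1)\to H_T$.

Suppose that $\iota=\gamma$ on a set of positive measure.
Then one of these ratios equals $\gamma$ on a set of positive measure in some chamber, and hence on the whole chamber.
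Letting the node times tend to $T$ gives $\gamma=H_T$, which contradicts $\iota<H_T$.

ii) Put $u_b(a)\coloneqq e^{(T-s)Q}(a,b)$.
Two leaves that separate at time $s$ carry the same letter with probability $\sum_{a,b}\pi_s(a)u_b(a)^2$.
The derivative of this probability in $s$ is
\[
\sum_b\sum_{a\ne a'}\pi_s(a)Q(a,a')\big(u_b(a')-u_b(a)\big)^2 .
\]
It is positive for $s>0$, because $\pi_s>0$ and the invertible matrix $e^{(T-s)Q}$ has distinct rows.
\end{proof}

The \emph{clusters} of $\tau$ are the maximal cohesive subsets of $S$.
The next lemma belongs to the theory of principal partitions \citep{Narayanan1991,Chan2016}. We include the short proof.

\begin{lemma}[Clusters]\label{lem:clusters}
Almost surely the clusters partition $S$, and any $m\ge2$ of them satisfy
\begin{equation}\label{eq:separated}
c\,\TC(B_1,\dots,B_m)<m-1 .
\end{equation}
If $c\le c_1$, all clusters are singletons. If $c\ge c_2$, a nonempty $S$ is almost surely a single cluster.
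\end{lemma}

\begin{proof}
The last two statements follow from Lemmas~\ref{lem:density} and~\ref{lem:iota}, and they settle the cases $c=0$ and $c=\infty$.
Otherwise put $\gamma=1/c$. Almost surely no $B\subset S$ has $\iota(\tau_B)=\gamma$.
Among the partitions of $S$ that minimize $\sum_B(H(p_{\tau_B})-\gamma)$, choose one with the fewest blocks.
Splitting a block cannot decrease the sum, so every block is cohesive.
Merging blocks strictly increases the sum, which is \eqref{eq:separated}.

Suppose that a cohesive set $U$ meets exactly the blocks $B_1,\dots,B_m$, with $m\ge2$.
Total correlation is a relative entropy, so it does not increase on passing to marginals. Hence
\[
\TC(B_1,\dots,B_m)\ge\TC(U\cap B_1,\dots,U\cap B_m)>\gamma(m-1),
\]
a contradiction. So the blocks are the maximal cohesive sets.
\end{proof}

\subsection{Functions that are additive over clusters}

For a symmetric function $g$ of trees, define its \emph{defect} by
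\[
\dfc g(\tau)\coloneqq g(\tau)-g(\emptyset)-\sum_{B\text{ cluster}}\big(g(\tau_B)-g(\emptyset)\big).
\]
We call $g$ \emph{additive} if $\dfc g=0$ almost surely.
By Lemma~\ref{lem:density}, for each $n_0$,
\begin{equation}\label{eq:defbounded}
g\mapsto\ind\{n\le n_0\}\dfc g\quad\text{is a bounded linear operator in }L^2(P).
\end{equation}
The bound grows with $n_0$, and large clusters could a priori make large contributions that cancel.
The first step of the next proof rules this out.

\begin{lemma}[Characterization of $V_c$]\label{lem:additive}
The space $V_c$ consists of the additive symmetric functions of $\tau$ in $L^2_0$.
In particular, for $c\ge c_2$ it consists of all symmetric functions of $\tau$ in $L^2_0$.
\end{lemma}

\begin{proof}
Every cohesive set lies in exactly one cluster, so the functions that span $V_c$ are additive.
By \eqref{eq:defbounded}, so are their limits.

Conversely, let $f\in L^2(P)$ be additive. After subtracting a constant, assume $f(\emptyset)=0$.
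We must show that $f-Ef\in V_c$.
Almost surely the defect vanishes on every subtree, and each cluster of a subset $U\subset S$ lies in one cluster of $S$. Therefore
\begin{equation}\label{eq:split}
f(\tau_U)=\sum_{B\text{ cluster of }S}f(\tau_{U\cap B})\qquad\text{for all }U\subset S.
\end{equation}

\emph{Step 1: truncation.}
For a function $u\ge0$ of trees, put $\cD u(\tau)\coloneqq\sum_{k=1}^nu(\tau_{S_k})$.
Then
\[
(\cD u(\tau))^2\le2\sum_{k=1}^nu(\tau_{S_k})\,\cD u(\tau_{S_k}).
\]
Since $P_k^\leftarrow\le e^{\bar aT}P_k$, with a constant independent of $k$, we get $E(\cD u)^2\le2e^{\bar aT}E[u\,\cD u]$.
For bounded $u$ both sides are finite, and Cauchy--Schwarz gives the Hardy-type inequality
\[
\|\cD u\|\le2e^{\bar aT}\|u\|.
\]
It extends to all $u\ge0$ by monotone convergence.

If the $k$th leaf belongs to the cluster $B$, then \eqref{eq:split} gives
\[
f(\tau_{S_k})-f(\tau_{S_{k-1}})=f(\tau_{S_k\cap B})-f(\tau_{S_{k-1}\cap B}).
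\]
Summing over the leaves of $B$ yields $f(\tau_B)$. Hence
\[
\sum_{B\text{ cluster}}|f(\tau_B)|\le2\,\cD|f|\in L^2(P).
\]
By dominated convergence, the additive functions $\sum_Bf(\tau_B)\ind\{|f(\tau_B)|\le K\}$ converge to $f$ in $L^2(P)$ as $K\to\infty$.
So we may assume that $|f|\le Kk$ on $\T_k$ for every $k$.

\emph{Step 2: thinning.}
Let $g\in L^2_0$ be orthogonal to $V_c$. For complex $z$, put
\begin{equation}\label{eq:thin}
f_z\coloneqq\sum_{U\subset S}z^{|U|}(1-z)^{n-|U|}f(\tau_U)=\sum_{B\subset S}z^{|B|}F(\tau_B),
\end{equation}
where $F(\tau_B)\coloneqq\sum_{U\subset B}(-1)^{|B\setminus U|}f(\tau_U)$.
We have $|f_z|\le Kn(|z|+|1-z|)^n$, and $n$ has an exponential moment.
So $z\mapsto E[gf_z]$ is analytic on an ellipse $\{|z|+|1-z|<1+\epsilon\}$, which contains $0$ and $1$.
Its $k$th Taylor coefficient at $0$ is $E[g\sum_{|B|=k}F(\tau_B)]$.

The function $F$ is symmetric and bounded on each $\T_k$, and $F(\emptyset)=0$.
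Suppose that $B$ has at least two clusters. Then \eqref{eq:split}, applied within $B$, writes $U\mapsto f(\tau_U)$ as a sum of functions, each of which ignores some element of $B$.
The alternating sum of each such function is zero.
Thus $F(\tau_B)=0$ unless $B$ is cohesive.
By \eqref{eq:V}, all the Taylor coefficients vanish.
Taking $z=1$ gives $E[gf]=0$, as required.
\end{proof}

\subsection{Proving local asymptotic normality via projection}

Let $\Q=\Q^N_\theta$ be the law under which the histories $\xi_1,\dots,\xi_N$ are independent with law $P_\theta$, and the sequences are generated as before.
For $g\in L^2_0$, put
\[
G_N(g)\coloneqq N^{-1/2}\sum_{j=1}^Ng(\xi_j).
\]
The map $G_N$ is an isometry from $L^2_0$ into $L^2(\Q)$.
Under $\Q$ it converges in finite-dimensional distributions to the centered Gaussian process $G$ with $\E[G(g)G(g')]=\langle g,g'\rangle$.
All weak convergence involving $G_N$ is meant in this sense.

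Theorem~\ref{thm:lan} rests on three propositions, which are proved in \S\S\ref{sec:complete}--\ref{sec:influence}.
Write
\[
\Lambda_N(h)\coloneqq\dd\P^N_{\theta+h/\sqrt N}\big/\dd\Q .
\]

\begin{proposition}[The completely observed system]\label{prop:complete}
There are positive $\sigma(G)$-measurable variables $\Lambda(h)$, of mean one, such that
\[
(\Lambda_N(h_N),\Lambda_N(0),G_N)\Rightarrow(\Lambda(h),\Lambda(0),G)
\]
under $\Q$ whenever $h_N\to h$.
Under the measure with density $\Lambda(h)$, the process $G$ is Gaussian with mean $\langle h\cdot\bM^\theta(T),Rg\rangle$ and covariance $\langle Rg,Rg'\rangle$.
\end{proposition}

\begin{proposition}[What the alignment determines]\label{prop:visible}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item Let $F$ be symmetric and continuous on $\T_k$, with compact support in the set of cohesive trees.
There are functions $\Phi_N$ of $Y^N$, not depending on $\theta$, such that for every $\theta$
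\[
N^{-1/2}(\Phi_N-\E_\Q\Phi_N)-G_N(\Sigma_F-E_\theta\Sigma_F)\to0\quad\text{in }L^2(\Q).
\]
Moreover, $\theta\mapsto N^{-1}\E_{\Q^N_\theta}\Phi_N$ converges to $\theta\mapsto E_\theta\Sigma_F$ uniformly on $\Theta$, together with its gradient.
\item For every $g\in V_c$ there are functions $\widehat G_N(g)$ of $Y^N$ such that $\widehat G_N(g)-G_N(g)\to0$ in $L^2(\Q)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[What the alignment cannot see]\label{prop:invisible}
Let $\varphi_N$ be functions of $Y^N$ with $|\varphi_N|\le1$. Suppose that $(\varphi_N,G_N)\Rightarrow(\varphi,G)$ under $\Q$ along a subsequence.
Then, for every $g\in L^2_0$ orthogonal to $V_c$,
\[
\E\big[\varphi\,e^{G(g)-\|g\|^2/2}\big]=\E\varphi .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lan}]
Let $\cG$ and $\cG^\perp$ be the independent $\sigma$-fields generated by $G$ on $V_c$ and on its orthogonal complement.

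We first claim that every limit $\varphi$ as in Proposition~\ref{prop:invisible} satisfies
\begin{equation}\label{eq:condind}
\E[\varphi\mid G]=\E[\varphi\mid\cG].
\end{equation}
Let $\chi$ be a bounded continuous function of finitely many variables $G(g_i)$ with $g_i\in V_c$, and let $\chi_N$ be the same function of the $\widehat G_N(g_i)$.
Apply Proposition~\ref{prop:invisible} to a constant multiple of $\varphi_N\chi_N$.
The exponentials in that proposition span a dense subspace of $L^2(\cG^\perp)$.
So $\E[\varphi\chi\eta]=\E[\varphi\chi]\,\E\eta$ for all $\eta\in L^2(\cG^\perp)$, and \eqref{eq:condind} follows.

Put $\bar\Lambda_N(h)\coloneqq\E_\Q[\Lambda_N(h)\mid Y^N]$ and $\bar\Lambda(h)\coloneqq\E[\Lambda(h)\mid\cG]$.
The likelihood ratio in the theorem is $\bar\Lambda_N(h_N)/\bar\Lambda_N(0)$.
The variables $\Lambda_N(h_N)$ are uniformly integrable, since they and their limit are nonnegative with mean one.
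In particular, $\P^N_\theta$ is contiguous to $\Q$.

Given $\epsilon>0$, choose $\chi$ as above with $\E|\bar\Lambda(h)-\chi|\le\epsilon$.
Let $\varphi_N$ be the sign of $\bar\Lambda_N(h_N)-\chi_N$.
As $L^2_0$ is separable, every subsequence has a further subsequence along which $(\varphi_N,\Lambda_N(h_N),G_N)$ converges.
Along it, by uniform integrability and \eqref{eq:condind},
\begin{align*}
\E_\Q|\bar\Lambda_N(h_N)-\chi_N|&=\E_\Q[\varphi_N(\Lambda_N(h_N)-\chi_N)]\\
&\longrightarrow\E[\varphi(\Lambda(h)-\chi)]=\E[\varphi(\bar\Lambda(h)-\chi)]\le\epsilon .
\end{align*}
The same argument applies with $h_N=0$. Since $\epsilon$ is arbitrary, under $\Q$
\begin{equation}\label{eq:observedlr}
(\bar\Lambda_N(h_N),\bar\Lambda_N(0),G_N)\Rightarrow(\bar\Lambda(h),\bar\Lambda(0),G).
\end{equation}

Define $g_h\in V_c$ by $Rg_h=\Pi_{RV_c}(h\cdot\bM^\theta(T))$.
It is linear in $h$, and $\|Rg_h\|^2=h\cdot\cI_ch$.
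By Proposition~\ref{prop:complete}, under the density $\bar\Lambda(h)$ the process $(G(g))_{g\in V_c}$ is Gaussian with covariance $\langle Rg,Rg'\rangle$ and mean $\langle Rg_h,Rg\rangle$.
The Cameron--Martin formula gives
\[
\bar\Lambda(h)/\bar\Lambda(0)=\exp\big(G(g_h)-\tfrac12h\cdot\cI_ch\big).
\]
Let the $i$th coordinate of $\Delta_N$ be $\widehat G_N(g_{e_i})$, where $e_1,\dots,e_d$ is the standard basis of $\R^d$.
By \eqref{eq:observedlr}, the expansion in the theorem holds in $\Q$-probability. By contiguity it holds in $\P^N_\theta$-probability.
Proposition~\ref{prop:complete} with $h=0$, together with uniform integrability, gives $\Delta_N\Rightarrow\mathcal N(0,\cI_c)$ under $\P^N_\theta$.

For the true forest we use the same argument with $V_\infty$, which consists of all centered symmetric functions of $\tau$.
For such a function $g$, the variable $G_N(g)$ is itself observed.
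The analogue of Proposition~\ref{prop:invisible} is established at the end of \S\ref{sec:influence}.
\end{proof}

\subsection{The completely observed system}\label{sec:complete}

We follow the change-of-measure approach to mean-field fluctuations of \citet{Sznitman1984} and \citet{Shiga1985}.

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Put $\zeta_N(t)\coloneqq(h_N,G_N(\bar\bZ(t-)))$, so that
\[
(\theta+h_N/\sqrt N,\ \br^N(t-))=(\theta,\br(t))+N^{-1/2}\zeta_N(t).
\]
Let $1+x_e(t)$ be the ratio of the values of $a_e$ at this point and at $(\theta,\br(t))$.
Let $\widetilde N_e$ be the number of events $e$ in the whole population, minus its $\Q$-compensator.
The likelihood ratio formula for point processes reads
\[
\log\Lambda_N(h_N)=\sum_e\int_0^T\Big(\log(1+x_e)\,\dd\widetilde N_e+\big(\log(1+x_e)-x_e\big)a_eNr^N_{i(e)}\,\dd t\Big).
\]
By \ref{ass:smooth},
\begin{align*}
\log(1+x_e)&=N^{-1/2}\zeta_N\cdot\nabla\log a_e+O(N^{-1}|\zeta_N|^2),\\
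\log(1+x_e)-x_e&=-\tfrac1{2N}(\zeta_N\cdot\nabla\log a_e)^2+O(N^{-3/2}|\zeta_N|^3).
\end{align*}
Under $\Q$, the random part of $\zeta_N(t)$ is a normalized sum of independent centered vectors with moments of all orders.
So every moment of $\zeta_N(t)$ is bounded uniformly in $N$ and $t$.
Put
\[
\beta_N(t)\coloneqq G_N(\bM(t)),\qquad J(t)\coloneqq\sum_ea_er_{i(e)}(t)\,\nabla\log a_e(\nabla\log a_e)^\top .
\]
The isometry for compensated point processes now gives
\[
\log\Lambda_N(h_N)=\int_0^T\zeta_N\cdot\dd\beta_N-\frac12\int_0^T\zeta_N\cdot J\zeta_N\,\dd t+o(1)\quad\text{in }L^1(\Q).
\]

Put $\zeta(t)\coloneqq(h,G(\bar\bZ(t)))$ and $\beta(t)\coloneqq G(\bM(t))$.
Then $\beta$ is a continuous Gaussian martingale with bracket $\int_0^tJ(s)\,\dd s$.
Let $\cH\subset L^2_0$ be the closed span of the coordinates of $\bM(t)$ for $t\le T$.
We use the filtration of $\beta$, enlarged at time zero by $G|_{\cH^\perp}$, which is independent of $\beta$.
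The process $\zeta$ is adapted, because $\bar\bZ(t)$ is orthogonal to later increments of $\bM$.
Define
\[
\log\Lambda(h)\coloneqq\int_0^T\zeta\cdot\dd\beta-\frac12\int_0^T\zeta\cdot J\zeta\,\dd t .
\]
We have $E|\bar\bZ(t)-\bar\bZ(s)|^2\le C|t-s|$.
So freezing $\zeta_N$ and $\zeta$ on the intervals of a grid of mesh $\eta$ changes the two expressions by at most $C\sqrt\eta+o(1)$ in $L^1$.
After freezing, they are the same continuous function of $h_N$ and finitely many values of $G_N$, respectively of $h$ and the corresponding values of $G$.
This proves the joint convergence.

The process $\zeta$ is Gaussian with bounded mean and variance.
Hence Novikov's condition holds on all sufficiently short intervals, and $\E\Lambda(h)=1$ \citep[Corollary~3.5.14]{Karatzas1991}.
By Girsanov's theorem, under the density $\Lambda(h)$ the pair $(\beta-\int_0^\cdot J\zeta\,\dd t,\ G|_{\cH^\perp})$ has the original law of $(\beta,G|_{\cH^\perp})$.

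For $g\in L^2_0$, write $\Pi_\cH g=\int_0^T\phi_g\cdot\dd\bM$ with $\phi_g$ deterministic.
Then $\cK^*g=\int_0^T\phi_g\cdot J\,(0,\bar\bZ(t))\,\dd t$. Consequently,
\[
G^\circ(g)\coloneqq G(g)-\int_0^T\phi_g\cdot J\zeta\,\dd t=G((I-\cK^*)g)-\langle h\cdot\bM^\theta(T),g\rangle
\]
has, under the new measure, the original law of $G$.
Replacing $g$ by $Rg$ gives $G(g)=G^\circ(Rg)+\langle h\cdot\bM^\theta(T),Rg\rangle$, which is the last claim.
\end{proof}

\subsection{Counting cohesive groups in the pool}

We sum over all $k$-subsets of the sample, without deciding which cells are related.
Subsets that look cohesive by accident may contribute far more than $\sqrt N$ to the mean of the sum. We show that they contribute $o(\sqrt N)$ to its fluctuations.

The \emph{packet} $y_j$ of the $j$th lineage is the multiset of the labelled sequences of its $n_j$ sampled cells.
Thus $Y^N=y_1+\dots+y_N$, where $+$ is the union of multisets.

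\begin{proof}[Proof of Proposition~\ref{prop:visible}]
i) For $k=1$, the sum $\sum_j\Sigma_F(\xi_j)$ is observed, and we take it as $\Phi_N$.
Let $k\ge2$ and $F\ne0$. Then $c>0$, so $L\to\infty$.
Choose $\gamma$ with $1/c<\gamma<\min_{\operatorname{supp}F}\iota$.

Extend $F$ by zero to the compact set of trees whose node times lie in $[0,T]$ and may coincide. The extension is continuous.
By Lemma~\ref{lem:iota}, the map $\tau\mapsto(\text{labels},p_\tau)$ is a homeomorphism of this set onto its image.
By Tietze's theorem there is a continuous function $\widetilde F$, of $k$ labels and an arbitrary law $w$ on $\cA^k$, with $\widetilde F(\text{labels},p_\tau)=F(\tau)$.
After symmetrizing and multiplying by a continuous function of $\iota(w)$, we may assume that $\widetilde F$ is symmetric and vanishes when $\iota(w)\le\gamma$.
Define
\[
\Phi_N\coloneqq\sum_{B}\widetilde F(\text{labels of }B,\ \hat p_B).
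\]
Here $B$ runs over all $k$-subsets of the whole sample, and $\hat p_B$ is the empirical law of the $L$ columns of the sequences in $B$.

Group the subsets according to the lineages that they meet:
\[
\Phi_N=\sum_{m=1}^kU_m,\qquad U_m=\sum_{j_1<\dots<j_m}u_m(y_{j_1},\dots,y_{j_m}).
\]
The law of large numbers over sites holds uniformly over trees of a given size, and $|u_1|\le Cn_1^k$.
So $u_1(y_1)-\Sigma_F(\xi_1)\to0$ in $L^2$, uniformly in $\theta$.
It remains to control $U_m$ for $m\ge2$.

Take $q\ge2$ fixed arrays, each with $L$ columns and with $k$ rows in total, and permute the columns of all but the first independently and uniformly.
Let $w_1,\dots,w_q$ be their empirical column laws, and let $\#(w)$ be the number of arrays with empirical column law $w$.
The stacked array has a given empirical law $w$, with marginals $w_1,\dots,w_q$, with probability $\#(w)/\prod_i\#(w_i)$.
There are at most $(L+1)^{|\cA|^k}$ empirical laws, and
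\[
(L+1)^{-|\cA|^k}e^{LH(w)}\le\#(w)\le e^{LH(w)}
\]
\citep[Chapter~2]{CsiszarKorner2011}.
If $\iota(w)>\gamma$, then $\sum_iH(w_i)-H(w)>(q-1)\gamma$.
So the probability that the stacked array has $\iota>\gamma$ is at most $\epsilon_N^{q-1}$, where
\[
\epsilon_N\coloneqq(L+1)^{(k+1)|\cA|^k}e^{-\gamma L}.
\]
Since $c\gamma>1$, we have $N\epsilon_N\to0$.

Given the histories, the sequences of different lineages are independent, and the law of those of each lineage is invariant under permutations of the sites.
Treating the cells from the first $l$ lineages as a single array, we obtain for $1\le l\le m$
\begin{equation}\label{eq:false}
\E_\Q\big[\,|u_m(y_1,\dots,y_m)|\ \big|\ y_1,\dots,y_l,\ \xi_1,\dots,\xi_m\big]\le C\epsilon_N^{m-l}\prod_{j=1}^mn_j^k .
\end{equation}
Let $u_{m,l}\coloneqq\E_\Q[u_m\mid y_1,\dots,y_l]$.
Using \eqref{eq:false} first with $l$ and then with $1$,
\[
\E_\Q u_{m,l}^2\le C\epsilon_N^{m-l}\,\E_\Q\Big[|u_m|\prod_{j\le l}n_j^k\Big]\le C\epsilon_N^{2m-l-1}.
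\]
At most $N^{2m-l}$ pairs of $m$-subsets of $[N]$ share exactly $l$ elements, and disjoint subsets give independent terms.
Hence, for $m\ge2$,
\[
\operatorname{Var}_\Q U_m\le CN\sum_{l=1}^m(N\epsilon_N)^{2m-l-1}=o(N).
\]
This proves the first assertion.

The conditional expectation of $u_m$ given the histories does not depend on $\theta$.
By Lemma~\ref{lem:score}, differentiating its mean inserts a sum of $m$ scores, which is bounded in $L^2$.
So by \eqref{eq:false}, both $N^{-1}\E_\Q U_m$ and its gradient are $O((N\epsilon_N)^{m-1})$, uniformly in $\theta$.
For $m=1$, use the uniform $L^2$ convergence of $u_1-\Sigma_F$ and Cauchy--Schwarz. This proves the second assertion.

ii) Since $G_N$ is an isometry, the functions $g$ for which $G_N(g)-\E_\Q[G_N(g)\mid Y^N]\to0$ in $L^2(\Q)$ form a closed subspace.
The cohesive trees form an open subset of $\T_k$.
So any $F$ in \eqref{eq:V} is the almost-everywhere limit of a uniformly bounded sequence of functions as in i).
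The corresponding sums converge to $\Sigma_F$ in $L^2(P)$ by dominated convergence.
Hence the subspace contains $V_c$.
\end{proof}

\subsection{The influence of one lineage}\label{sec:influence}

A statistic of the pool cannot tell one packet from several smaller packets with the same union.
The next lemma turns this observation into additivity.

\begin{lemma}[Influence functions are additive]\label{lem:influence}
Let $P^{(N)}$ be laws of one history whose densities with respect to $P$ converge to $1$ uniformly.
Let $\varphi_N$ be functions of $Y^N$ with $|\varphi_N|\le1$.
With expectations taken for $N$ independent histories of law $P^{(N)}$, put
\[
\psi_N(\xi)\coloneqq\sqrt N\big(\E[\varphi_N\mid\xi_1=\xi]-\E\varphi_N\big).
\]
Then $\psi_N$ is a symmetric function of $\tau$, and $\limsup_N\|\psi_N\|\le1$.
Every weak limit point of $(\psi_N)$ in $L^2(P)$ is additive.
\end{lemma}

\begin{proof}
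The packets are independent with a common discrete law $\nu=\nu_N$.
Consider the Hoeffding decomposition \citep[Section~11.4]{vanderVaart1998}
\[
\varphi_N=\sum_{J\subset[N]}\varphi^{(|J|)}\big((y_j)_{j\in J}\big).
\]
Its terms are orthogonal, so
\begin{equation}\label{eq:bessel}
\binom Nm\int(\varphi^{(m)})^2\,\dd\nu^{\otimes m}\le1 .
\end{equation}
The value $\psi_N(\xi)$ is the mean of $\sqrt N\varphi^{(1)}(y)$ when the packet $y$ is generated on the sampled tree of $\xi$.
Together with \eqref{eq:bessel} for $m=1$, this gives the first two claims.
For packets $y_1,\dots,y_k$ of positive $\nu$-mass, we have
\begin{equation}\label{eq:hoeffding}
\E[\varphi_N\mid y_1,\dots,y_k]=\sum_{J\subset[k]}\varphi^{(|J|)}\big((y_j)_{j\in J}\big),
\end{equation}
and the left side depends only on $y_1+\dots+y_k$.

Fix a tree $\tau$ that satisfies the conclusion of Lemma~\ref{lem:clusters}, and such that every nonempty $\tau_B$ lies in the support of $P_{|B|}$.
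By Lemma~\ref{lem:density}, almost every tree has these properties.
Suppose that $\tau$ has $k\ge2$ clusters $B_1,\dots,B_k$. In particular, $c<\infty$.
Generate sequences $x$ on $\tau$. Let $y$ be the resulting packet, and let $y_i$ be the packet of the cells in $B_i$.
Apply \eqref{eq:hoeffding} to the two lists
\[
(y_1,\dots,y_k)\qquad\text{and}\qquad(y,\emptyset,\dots,\emptyset).
\]
The left sides are equal.
We claim that every term with $|J|\ge2$ on the right sides is $o(N^{-1/2})$ in probability.

Let $\delta>0$, and let $B\subset S$ be nonempty.
We have $p_{\tau'}\ge e^{-\delta}p_{\tau_B}$ for all $\tau'$ in a neighborhood of $\tau_B$, and this neighborhood has positive probability.
So there is a $\kappa>0$, depending on $\tau$ and $\delta$, such that for all large $N$ and all arrays $x_B$
\begin{equation}\label{eq:mass}
\nu(\text{packet of }x_B)\ge\kappa e^{-\delta L}p_{\tau_B}^{\otimes L}(x_B).
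\end{equation}
Also $\nu(\emptyset)$ is bounded away from zero.
In particular, all the packets in the two lists have positive mass.

Let $J\subset[k]$ with $|J|=m\ge2$, and put $B_J=\bigcup_{i\in J}B_i$.
The variable
\[
\log\frac{p_{\tau_{B_J}}^{\otimes L}(x_{B_J})}{\prod_{i\in J}p_{\tau_{B_i}}^{\otimes L}(x_{B_i})}
\]
is a sum of $L$ independent bounded terms, each of mean $\TC(B_i:i\in J)$.
By \eqref{eq:separated}, there is an $\alpha\in(0,m-1)$ such that this sum is at most $\alpha\log N$ with probability tending to one.
The packet of a set $B$ arises from at most $|B|!$ arrays.
So \eqref{eq:mass} shows that, uniformly over all sets $\mathcal B$ of $m$-tuples of packets,
\[
\Pr\big((y_i)_{i\in J}\in\mathcal B\mid\tau\big)\le o(1)+CN^\alpha e^{m\delta L}\,\nu^{\otimes m}(\mathcal B).
\]
Take $\mathcal B=\{\sqrt N|\varphi^{(m)}|>\eta\}$ for a fixed $\eta>0$.
By \eqref{eq:bessel} and Chebyshev's inequality, $\nu^{\otimes m}(\mathcal B)=O(N^{1-m})$.
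Choosing $\delta$ with $\alpha+m\delta c<m-1$ proves the claim for the first list.
For the second list, \eqref{eq:mass} shows that the law of any $m$ of its entries is at most $Ce^{\delta L}\nu^{\otimes m}$, and the same estimate applies.

Only the terms with $|J|\le1$ remain, and the constant terms cancel. Therefore
\[
X_N\coloneqq\sqrt N\Big(\varphi^{(1)}(y)+(k-1)\varphi^{(1)}(\emptyset)-\sum_{i=1}^k\varphi^{(1)}(y_i)\Big)\to0
\]
in probability, given $\tau$.
If $\tau$ has at most one cluster, then $X_N=0$.

Now let $\tau$ have its law under $P$.
By Lemma~\ref{lem:density} and \eqref{eq:bessel}, the variables $X_N\ind\{n\le n_0\}$ are bounded in $L^2$.
So they tend to zero in $L^1$.
Their conditional expectations given $\tau$ are $\ind\{n\le n_0\}\dfc\psi_N$, which therefore tend to zero in $L^1$ as well.
The operator in \eqref{eq:defbounded} is weakly continuous.
Hence the defect of any weak limit point vanishes on $\{n\le n_0\}$, for every $n_0$.
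\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invisible}]
First let $g\in L^2_0$ be bounded, and not necessarily orthogonal to $V_c$.
For $u\in[0,1]$, let $\E_u$ refer to $N$ independent histories with law $(1+ug/\sqrt N)P$.
Under $\Q$, the products $\prod_j(1+g(\xi_j)/\sqrt N)$ are bounded in $L^2$ and equal $\exp(G_N(g)-\|g\|^2/2+o_\Q(1))$.
Hence, along the subsequence,
\[
\E_1\varphi_N-\E_0\varphi_N\longrightarrow\E\big[\varphi\,(e^{G(g)-\|g\|^2/2}-1)\big].
\]
By the mean value theorem, the left side is the derivative of $u\mapsto\E_u\varphi_N$ at some point $u_N$.
By symmetry between the lineages, and since $Eg=0$, this derivative equals
\[
\sqrt N\int g(\xi)\,\E_{u_N}[\varphi_N\mid\xi_1=\xi]\,P(\dd\xi)=E[g\psi_N].
\]
Here $\psi_N$ is as in Lemma~\ref{lem:influence}, with $P^{(N)}=(1+u_Ng/\sqrt N)P$.
Pass to a further subsequence along which $\psi_N$ converges weakly to some $\psi$.
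Then $\|\psi\|\le1$, and $\psi-E\psi\in V_c$ by Lemmas~\ref{lem:influence} and~\ref{lem:additive}. Thus
\[
\big|\E\big[\varphi\,(e^{G(g)-\|g\|^2/2}-1)\big]\big|\le\|\Pi_{V_c}g\|.
\]
Both sides are continuous in $g\in L^2_0$. So the inequality holds for all $g\in L^2_0$, and the proposition follows.

Suppose instead that $\varphi_N$ is a function of the true forest.
Then $\psi_N$ is again a symmetric function of $\tau$, and $\limsup_N\|\psi_N\|\le1$ by orthogonality.
So $\psi-E\psi\in V_\infty$, and the same conclusion holds with $V_\infty$ in place of $V_c$.
\end{proof}

\subsection{Thresholds and efficient estimation}

Let $\bar m_k$ be the density of $m_k$, averaged over renumberings of the leaves.
Then $E_\theta\Sigma_F=\int F\bar m_k$ for symmetric $F$.

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}]
i) By Lemma~\ref{lem:iota}, only trees with one leaf are cohesive.
So $V_c=V_0$ is spanned by the centered label counts.
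Theorem~\ref{thm:lan} with $L=0$ identifies $\cI_0$ as the information in these counts.

ii) Since $V_c\subset V_\infty$, the kernel of $\cI_\infty$ is contained in that of $\cI_c$.
Conversely, let $\cI_ch=0$. Then $\dot\ell_h$ is orthogonal to $V_c$.
By Lemma~\ref{lem:score}, $\partial_h\bar m_k=0$ on the cohesive trees, for every $k$.
Because $1/c<H_T$, Lemma~\ref{lem:iota} shows that the cohesive trees contain a nonempty open subset of every chamber.
By analyticity, $\partial_h\bar m_k=0$ everywhere.
Thus $\dot\ell_h$ is orthogonal to every $\Sigma_F$, and $\cI_\infty h=0$.

iii) Here $V_c=V_\infty$, by Lemma~\ref{lem:additive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
Consider the $C^1$ functions $\theta\mapsto E_\theta\Sigma_F$, with $F$ as in Proposition~\ref{prop:visible}~i).
By Theorem~\ref{thm:thresholds}~ii), $\cI_c$ is invertible on $\Theta_0$.
So at each point of $\Theta_0$ the gradients of these functions span $\R^d$.

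These functions also separate the points of $\Theta_0$.
Indeed, if they agree at $\theta$ and $\theta'$, then the densities $\bar m_k$ agree on the cohesive trees, and so everywhere by analyticity.
For any bounded symmetric $f$, the densities $\bar m_k$ determine the Taylor series at $0$ of the analytic function $z\mapsto E_\theta f_z$, with $f_z$ as in \eqref{eq:thin}.
Taking $z=1$ gives $E_\theta f=E_{\theta'}f$, and therefore $\theta=\theta'$.

Cover $\Theta_0$ by finitely many open balls, on each of which $d$ of the functions form a bi-Lipschitz map.
The pairs of points of $\Theta_0$ that share no ball form a compact set, and finitely many more functions separate them.
We obtain a finite vector $b(\theta)$ of these functions and a $\kappa>0$ such that
\[
|b(\theta)-b(\theta')|\ge2\kappa|\theta-\theta'|\qquad\text{on }\Theta_0 .
\]
Let $\Phi_N$ be the corresponding vector of statistics, and put $b_N(\theta)\coloneqq N^{-1}\E_{\Q^N_\theta}\Phi_N$.
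By Proposition~\ref{prop:visible}, for large $N$ the function $b_N$ satisfies the same inequality with $\kappa$ in place of $2\kappa$.
Let $\tilde\theta_N$ minimize $|\Phi_N/N-b_N(\cdot)|$ over $\Theta_0$. Then
\[
\kappa|\tilde\theta_N-\theta|\le2|\Phi_N/N-b_N(\theta)|=O(N^{-1/2})
\]
in $\Q^N_\theta$-probability. By contiguity, the same holds in $\P^N_\theta$-probability.

We finish with Le Cam's one-step construction \citep[Chapter~6]{LeCam2000}.
Round $\tilde\theta_N$ to a nearest point $\bar\theta_N$ of $N^{-1/2}\mathbb Z^d$.
The vector $u_N\coloneqq\sqrt N(\bar\theta_N-\theta)$ is tight, and it has a bounded number of possible values in any fixed ball.
So the expansion of Theorem~\ref{thm:lan} holds at the random points $u_N+v$, where $v$ ranges over $0$, $e_i$ and $e_i+e_j$ for $1\le i\le j\le d$. That is,
\[
\log\frac{\mathcal L_N(\bar\theta_N+v/\sqrt N)}{\mathcal L_N(\bar\theta_N)}=v\cdot(\Delta_N-\cI_cu_N)-\tfrac12v\cdot\cI_cv+o_\P(1).
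\]
Interpolate the left side at these points by $v\cdot\hat s-\frac12v\cdot\hat\cI v$, with $\hat\cI$ symmetric.
Set $\hat\theta_N\coloneqq\bar\theta_N+N^{-1/2}\hat\cI^{-1}\hat s$, and use $\tilde\theta_N$ if this is undefined.
Then $\sqrt N(\hat\theta_N-\theta)=\cI_c^{-1}\Delta_N+o_\P(1)$.
Le Cam's third lemma gives the stated limit under $\P^N_{\theta_N}$.
\end{proof}

\section{A special case: carrying capacity and frequency-dependent selection}
\label{sec:examples}

\subsection{Estimating the interaction matrix}

We return to the model that \citet{DeWitt2024} proposed for applications.

\begin{example}[Linear moment interaction]\label{ex:linear}
The birth rates $\lambda_i$ and the permitted type-change rates $\Gamma_{ik}$ are constants.
The death rate of type $i$ is $\mu_i+\sum_jW_{ij}r_j$, where $\mu_i$ now denotes a constant baseline rate.
The parameter $\theta=(\lambda,\mu,\Gamma,W)$ ranges over a bounded open set on which all coordinates are positive and bounded away from zero.
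As in \citet{DeWitt2024}, the linear term is truncated at large values of $\br$. We truncate smoothly, and beyond the range of the fields $\br_\theta$.
Then \ref{ass:smooth} and \ref{ass:analytic} hold.
The types of the sampled cells are observed.
\end{example}

Call $\theta$ \emph{nondegenerate} if the curve $(\br_\theta(t))_{t\le T}$ lies in no affine hyperplane.
Some such condition is needed: adding to a death rate an affine function that vanishes on the curve does not change $P_\theta$.
The condition is open, and it holds outside a proper algebraic subset.
Indeed, $\det(\br_\theta'(0),\dots,\br_\theta^{(D)}(0))$ is a polynomial in $\theta$, which is nonzero when $W=\Gamma=0$ and the numbers $\lambda_i-\mu_i$ are distinct and nonzero.

\begin{corollary}[Sharp sequence length for learning interactions]\label{cor:W}
In Example~\ref{ex:linear}, every compact set of nondegenerate parameters satisfies the hypotheses of Theorem~\ref{thm:estimator}.
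Thus, if $c>1/H_T$, the whole parameter, including $W$, can be estimated efficiently from the alignment at rate $\sqrt N$.
If $c\le1/H_T$, no estimator attains this rate locally uniformly.
\end{corollary}

\begin{proof}
Let $U_{ai}(s)$ be the mean number of type-$i$ descendants at time $T$ of a type-$a$ cell alive at time $s$.
Then $U'=-AU$ and $U(T)=I$, so $U(s)$ is invertible.
Let $b_a(s)$ be $\lambda_a$ times the $a$th row of $U(s)$, and put $w_a(s)\coloneqq r_a(s)/\lambda_a>0$.
By the formula in the proof of Lemma~\ref{lem:density}, as all node times tend to $s$, the densities $\bar m_2$ and $\bar m_3$ tend to known positive multiples of the tensors
\[
T_k(s)=\sum_{a=1}^Dw_a(s)\,b_a(s)^{\otimes k},\qquad k=2,3.
\]
We use simultaneous diagonalization, as in \citet{Chang1996}.
Let $\mathsf B$ be the matrix with rows $b_a$. Contracting $T_3$ with $x\in\R^D$ gives
\[
T_3(x)T_2^{-1}=\mathsf B^\top\diag(b_a\cdot x)\,(\mathsf B^\top)^{-1}.
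\]
The characteristic polynomials of these matrices determine the set $\{b_a(s):a\in[D]\}$.
The vectors $b_a(s)$ are distinct and continuous in $s$, and $b_a(T)$ is $\lambda_a$ times the $a$th unit vector. This determines their indexing.
We then recover, in turn, $\lambda$, $U$, $w$, $\br$ and $A=-U'U^{-1}$.
The off-diagonal entries of $A$ give $\Gamma$.
The diagonal entries give the functions $s\mapsto\mu_i+\sum_jW_{ij}r_j(s)$, which determine $\mu$ and $W$ by nondegeneracy.
So the law of the sampled tree determines $\theta$.

If $\cI_\infty h=0$, then $\partial_hT_2=0$ and $\partial_hT_3=0$.
For generic $x$ the eigenvalues $b_a\cdot x$ are simple, so $\partial_hb_a=0$ for every $a$.
Differentiating the remaining steps gives $h=0$.

If $c\le1/H_T$, then $\cI_c$ has rank at most $D<d$, and Remark~\ref{rem:lower} applies.
\end{proof}

\subsection{Sharpness of the second threshold}

Below $c_2$, information is lost even in the simplest model.

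\begin{proposition}\label{prop:sharp}
Let $D=1$, let the rates $\theta=(\lambda,\mu)$ be constant, and suppose that $\lambda\ne\mu$.
For every substitution model and every $c<c_2$, the matrix $\cI_\infty-\cI_c$ is positive definite.
\end{proposition}

\begin{proof}
Here $R=I$.
Suppose that $h\cdot\cI_ch=h\cdot\cI_\infty h$.
Then the score of the sampled tree, which is $\Pi_{V_\infty}\dot\ell_h$, belongs to $V_c$ and is therefore additive.
Since $1/c>\iota_*$, there is an interval of times $s$ for which the two-leaf tree with node time $s$ has two clusters.
On this interval the score of that tree does not depend on $s$.

The density of the two-leaf tree is $\lambda q(0)q(s)$, where $q(s)$ is the probability that a cell alive at time $s$ has exactly one sampled descendant.
With $\alpha=\lambda-\mu$, $\sigma=\rho\lambda$ and $x=T-s$, we have \citep{Stadler2009}
\[
q(s)=\frac{\rho e^{\alpha x}}{\big(1+\sigma(e^{\alpha x}-1)/\alpha\big)^2}.
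\]
So $\partial_h\log q$ is constant on an interval, and hence on $[0,T]$ by analyticity.
The first two derivatives of $\log q$ in $x$, at $x=0$, are $\alpha-2\sigma$ and $-2(\alpha\sigma-\sigma^2)$.
Both must have derivative zero in the direction $h$.
The map $(\alpha,\sigma)\mapsto(\alpha-2\sigma,\alpha\sigma-\sigma^2)$ has Jacobian determinant $\alpha\ne0$, so $h=0$.
\end{proof}

\subsection{Numerical values}

Consider the Jukes--Cantor model with stationary founders, and with $\delta$ expected substitutions per site between a founder and the sample.
Then $c_1=1/\log4\approx0.72$, and
\[
\frac1{c_2}=\log4+p\log p+(1-p)\log\frac{1-p}3,\qquad p=\frac14+\frac34e^{-8\delta/3}.
\]
For $\delta=0.05$, $0.25$ and $0.5$, this gives $c_2\approx1.03$, $3.04$ and $10.9$.
If instead all founders have the same sequence, then $\iota_*=0$ and $c_2=\infty$.
In that case the rate $\sqrt N$ is still reached with $(1+\epsilon)\log N/H_T$ sites, while full efficiency in the model of Proposition~\ref{prop:sharp} requires $L/\log N\to\infty$.

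\section{Discussion}\label{sec:discussion}

Several lines of work meet in these results.
\citet{Erdos1999}, \citet{Mossel2004} and \citet{Daskalakis2011} study the sequence length needed to reconstruct a tree topology, under bounds on the branch lengths. The answer is logarithmic or polynomial in the number of leaves, depending on the substitution rate.
\citet{Kim2015} and \citet{Terhorst2015} give lower bounds for estimating population histories from coalescence times and from frequency spectra.
\citet{Schweinsberg2023} obtain limit theorems for the frequency spectrum of a birth-death process.
For completely observed mean-field systems, local asymptotic normality was proved by \citet{DellaMaestra2023}, \citet{Duarte2026} and \citet{Nash2026}.
We are not aware of an earlier determination of the asymptotic Fisher information of an alignment about birth-death rates, with or without interaction.

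The loss of lineage membership is related to the broken sample problem \citep{DeGroot1980,Bai2005,Jiao2025}, and the comparison of mutual information with $\log N$ is familiar from database alignment \citep{Cullina2018}.
Those works concern correlated pairs of records.
Our clusters are the info-clusters of \citet{Chan2016}. Empirical multivariate information was used for clustering by \citet{Raman2017}.
\citet{LeCam1988} give conditions under which local asymptotic normality survives a loss of information.
What is new here is that these clusters determine the limit experiment at the scale $N^{-1/2}$.
This rests on Lemma~\ref{lem:influence}, which constrains all statistics at once, and on Lemma~\ref{lem:additive}, which makes the upper and lower bounds agree for lineages of unbounded size.

The results do not justify treating a reconstructed tree as if it were the true one.
The statistics in Proposition~\ref{prop:visible} are centered at their exact means for the given $N$ and $L$, and we do not claim that the limiting means would do.
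The proofs do show that, when $c\ge c_2$, the errors due to short sequences can be removed by this centering at no first-order cost in variance.
This gives some theoretical support to methods that calibrate summary statistics by simulating the sequences as well as the trees.
Each statistic $\Phi_N$ can be computed in polynomial time. The last step of the efficient estimator evaluates the exact likelihood, and we make no claim about its cost.

Finally, the model has limits.
The sites are neutral and follow a known substitution model, the sample is taken at one time, and the number of founders and the sampling probability are known.
The horizon and the substitution rate per site stay fixed as $N$ grows.
For $c\le c_1$ we show when the rate $\sqrt N$ is lost, but we do not find the rate that replaces it.
The most interesting remaining case is a large population descended from a single founder.
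There the sequences in different subtrees are dependent at all depths, and the Hoeffding decomposition used in \S\ref{sec:influence} is no longer directly available.

\end{document}
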